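\documentclass{amsart}
\usepackage{amsthm, amssymb, amsfonts, mathtools}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}_p}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\cc}{\mathbf{c}}

\begin{document}

\title[A sharp converse of DML in positive characteristic]{A sharp converse of the dynamical Mordell--Lang conjecture in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
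Lee and Nam realized every finite union of arithmetic progressions and $p$-sets as a return set on a split torus over $\Fb(t)$. We determine the least dimension of such a torus, for the larger class of $p$-normal sets. For a set of order $m\ge1$ it is $m+1$ if the set is complete, and $m+2$ otherwise. Among all varieties, possibly reducible, the least dimension is $m+1$. We also show that the theorem of Lee and Nam holds over a field if and only if the field properly contains $\Fb$, and we characterize the return sets on split tori.
\end{abstract}
\maketitle

\section{Introduction} \label{Sec1}

We fix a prime $p$ and write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The letters $q$, $q_0$, $Q$ denote powers of $p$ greater than $1$. An \textit{arithmetic progression} is a set $a+b\N_0$ with $a,b\in\N_0$, and a finite union of these is called \textit{eventually periodic}. Varieties are quasi-projective and are allowed to be reducible. An endomorphism of a torus need not preserve the group law.

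Let $\Phi$ be an endomorphism of a variety $X$ over a field $K$, let $\alpha\in X(K)$, and let $V\subseteq X$ be a closed subvariety. The associated \textit{return set} is $\{n\in\N_0:\Phi^n(\alpha)\in V(K)\}$. Following \cite{LN24}, we call it a $K$-\textit{DML set over} $X$, and a $K$-\textit{DML set over split torus} if $X=\Gm^k$ for some $k$. In characteristic $0$, the dynamical Mordell--Lang conjecture asserts that return sets are eventually periodic (see \cite{BGT16}). In characteristic $p$ this is false.

\begin{exmp} \label{exG}
(\cite[Example 1.2]{Ghi19}) For odd $p$, the point $(t^n,(1+t)^n,(1-t)^n)\in\Gm^3$ satisfies $y+z-2x=2$ exactly when $n=p^{n_1}+p^{n_2}$ with $n_1,n_2\in\N_0$.
\end{exmp}

Ghioca and Scanlon \cite[Conjecture 13.2.0.1]{BGT16} predicted that one only has to add finitely many $p$-\textit{sets}, that is, subsets of $\N_0$ of the form $\{\sum_{j=1}^r c_jp^{k_jn_j}:n_j\in\N_0\}$ with $c_j\in\Q$ and $k_j\in\N_0$. Building on a construction of Corvaja, Ghioca, Scanlon and Zannier \cite{CGSZ21}, Lee and Nam showed that all the predicted sets occur.

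\begin{thm} \label{thmLN}
(Lee--Nam \cite{LN24}) A finite union of arithmetic progressions and $p$-sets is an $\Fb(t)$-DML set over split torus.
\end{thm}

The dimension of their torus grows with the coefficients, the progressions and the number of sets in the union. Xie and Yang later solved the converse problem for automorphisms of projective surfaces, where only $p$-sets with one varying exponent appear \cite[Theorem 6.1]{XY25b}. They also disproved the prediction of Ghioca and Scanlon \cite{XY24}, even for tori \cite{XY25a}. In this paper we make Theorem \ref{thmLN} sharp in three respects: the dimension, the field and the class of sets.

For $r\ge0$ and $\cc=(c_1,\ldots,c_r)$ with $c_j\in\Q^d$, put
$$
B(q;\cc):=\Big\{\sum_{j=1}^r c_jq^{n_j}:n_j\in\N_0\Big\},\qquad
\Bt(q;\cc):=\Big\{\sum_{j=1}^r c_jq^{n_j}:n_j\in\Z\Big\}.
$$
Suppose that $c_1,\ldots,c_r$ are nonzero rational numbers, at least one of them positive, and that $c_0+B(q;\cc)\subseteq\Z$. We then call $(c_0+B(q;\cc))\cap\N_0$ an \textit{elementary set of length} $r$, and $(c_0+\Bt(q;\cc))\cap\N_0$ its \textit{completion}.

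Following Derksen \cite{Der07}, a set $S\subseteq\N_0$ is $p$-\textit{normal} if it differs by a finite set from a finite union of arithmetic progressions and elementary sets. Its \textit{order} is the least $m\ge0$ such that all lengths can be taken to be at most $m$. The sets in Theorem \ref{thmLN} are $p$-normal, and so is $\{p^a-p^b:a\ge b\ge0\}$. We say that $S$ is \textit{complete} if it is the union of a finite set and finitely many completions of elementary sets. The word is taken from \cite[Section 6]{XY25b}, where this phenomenon is observed for surfaces.

Sets of order $0$ are eventually periodic, and they already occur on $\Gm$ (Lemma \ref{lemcount}). Our main theorem treats all other $p$-normal sets.

\begin{thm} \label{mainthm}
Let $K$ be a field containing $\Fb(t)$, and let $S$ be a $p$-normal set of order $m\ge1$.
\begin{enumerate}
\item The least $k$ such that $S$ is a $K$-DML set over $\Gm^k$ is $m+1$ if $S$ is complete, and $m+2$ otherwise.
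\item The least dimension of a variety over which $S$ is a $K$-DML set is $m+1$.
\item If $S$ contains an infinite arithmetic progression, the least dimension of an irreducible such variety is $m+2$.
\end{enumerate}
\end{thm}

For instance, the dimension in Example \ref{exG} cannot be lowered on any variety. The smallest torus for $\{1,p,p^2,\ldots\}$ is $\Gm^2$, while for $\{p,p^2,\ldots\}$ it is $\Gm^3$.

The hypothesis on $K$ is necessary, even if tori of any dimension are allowed.

\begin{thm} \label{thmfield}
For a field $K$ of characteristic $p$, the following are equivalent.
\begin{enumerate}
\item $K$ properly contains $\Fb$.
\item Every $p$-normal set is a $K$-DML set over split torus.
\item Every $p$-set is a $K$-DML set over split torus.
\end{enumerate}
\end{thm}

Finally, our construction reaches every return set on a split torus, whether $p$-normal or not. By a \textit{linear recurrence} in $\Z^d$ we mean a sequence satisfying a monic linear recurrence relation with integer coefficients.

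\begin{thm} \label{thmsets}
Let $K\supseteq\Fb(t)$. The $K$-DML sets over split torus are exactly the finite unions of sets $\{n\in\N_0:u(n)\in B(q;\cc)\}$, where $d\in\N$, $u$ is a linear recurrence in $\Z^d$, and $c_j\in\Z^d$.
\end{thm}

That return sets have this shape is essentially \cite[Section 3]{CGSZ21}. Our contribution is the converse, which \cite[Theorem 1.4]{CGSZ21} gives for $d=1$ and positive coefficients whose sum is small compared with $q$.

\subsection{Organization}
Section \ref{Sec2} reduces the upper bounds in Theorem \ref{mainthm} to a statement on translations, Theorem \ref{thmred}, which is proved in Section \ref{Sec3}. Section \ref{Sec4} supplies the matching lower bounds. Theorems \ref{thmfield} and \ref{thmsets} are proved in Section \ref{Sec5}.

\section{Reduction of the main theorem} \label{Sec2}

Extending the base field does not change a return set, and we use this freely. For $y$ in a torus and $c\in\Z^d$, we write $y^c$ for the $d$-tuple of powers of $y$ whose exponents are the coordinates of $c$. We write $\|c\|$ for the maximum norm and $\cc_I$ for the subtuple $(c_j)_{j\in I}$. The upper bounds rest on the following statement.

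\begin{thm} \label{thmred}
Let $m,d\in\N$ and $T=\Gm^{m+1}$. Let $P_1,\ldots,P_N$ be sets of the form $c_0+\Bt(q;c_1,\ldots,c_r)$ with $0\le r\le m$ and $c_j\in\Q^d$, where all the data may vary from set to set. Then there exist, over $\Fb(t)$, a point $\beta\in T$ with multiplicatively independent coordinates and closed subvarieties $V_i\subseteq T^d$ of dimension at most $m$ such that
$$
\{n\in\Z^d:\beta^n\in V_i\}=P_i\cap\Z^d\qquad(1\le i\le N).
$$
\end{thm}

We first express $B$ in terms of $\Bt$ and congruences, and show that all congruences together cost one dimension.

\begin{lem} \label{lemdec}
If $c_j\in\Z^d$, then $B(q;\cc)$ is a finite union of sets $a+(\Bt(q;\cc_I)\cap q^N\Z^d)$ with $a\in\Z^d$, $I\subseteq\{1,\ldots,r\}$ and $N\in\N_0$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Take $l\in\N$ with $q^l>\sum\|c_j\|$, and put $N=(r+1)l$. Let $n=\sum c_jq^{n_j}\in q^N\Z^d$ with $n_j\in\Z$. One of the intervals $[il,(i+1)l)$ with $0\le i\le r$ contains no $n_j$. The sum of the terms with $n_j<il$ lies in $q^{(i+1)l}\Z^d$ and has norm less than $q^{(i+1)l}$, so it vanishes. Adding the same large integer to these exponents shows that $n\in B(q;\cc)$.

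Thus $\Bt(q;\cc)\cap q^N\Z^d\subseteq B(q;\cc)$. Every other element of $B(q;\cc)$ has an exponent less than $N$. It therefore lies in one of the subsets $c_jq^i+B(q;(c_k)_{k\ne j})$ with $0\le i<N$, and the induction hypothesis applies to these.
\end{proof}

\begin{lem} \label{lemcount}
Given finitely many eventually periodic sets $E_i$, there are $a\ge2$, $\omega\in\Fb^{\times}$ and finite sets $F_i\subset\Fb^{\times}$ such that $E_i=\{n\in\N_0:\omega^{a^n}\in F_i\}$ for all $i$.
\end{lem}

\begin{proof}
Choose $M$ such that each $E_i$ has period $M$ from $M$ onwards. Let $a=p(p+1)$, and let $\omega$ have order $(p+1)^M(a^M-1)$, which is prime to $p$. For $n<n'$, this order divides $a^n(a^{n'-n}-1)$ if and only if $n\ge M$ and $M\mid n'-n$. So we may take $F_i=\{\omega^{a^n}:n\in E_i\}$.
\end{proof}

The next two lemmas explain why completeness appears.

\begin{lem} \label{lemfrob}
Let $L$ be algebraically closed of characteristic $p$, let $W\subseteq\Gm^k$ be closed, and let $\gamma\in\Gm^k(L)$ satisfy $\gamma^{q^n}\in W$ for all large $n$.
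\begin{enumerate}
\item We have $\gamma^{q^n}\in W$ for all $n\in\Z$.
\item If $\gamma$ has coordinates in a perfect subfield $L_1$ with $L_1\cap\Fb=\F_{q_0}$, then $\gamma^{q_0^n}\in W$ for all $n\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For large $N$, the closure $Z\subseteq W$ of $\{\gamma^{q^n}:n\ge N\}$ is independent of $N$. The homeomorphism $x\mapsto x^q$ of $\Gm^k(L)$ therefore maps $Z$ onto itself, which gives (1). It also shows that the ideal of $Z$ is invariant under raising coefficients to the $q$-th power, so $Z$ is defined over $\F_q$. In (2), the field $L_1\Fb=L_1\otimes_{\F_{q_0}}\Fb$ has an automorphism which is $x\mapsto x^{q_0}$ on $L_1$ and the identity on $\Fb$. Apply its powers to $\gamma\in Z$.
\end{proof}

\begin{lem} \label{lemcomplete}
Let $S$ be a $p$-normal set of order $m$ containing no infinite arithmetic progression. If $S$ is a return set of a translation of a split torus in characteristic $p$, then it is the union of a finite set and finitely many completions of elementary sets of length at most $m$.
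\end{lem}

\begin{proof}
Write $S=\{n:\alpha\beta^n\in V\}$ over an algebraically closed field $L$. It suffices to show that if $S$ contains all but finitely many elements of an elementary set, then it contains the completion. Since $\Gm^k(L)$ is divisible, $n\mapsto\beta^n$ extends to a homomorphism on $\Q$. Say $c_1>0$. For fixed $n_2,\ldots,n_r\in\N_0$, the point
$$
\alpha\beta^{c_0}(\beta^{c_1})^{q^{n_1}}\cdots(\beta^{c_r})^{q^{n_r}}
$$
lies in $V$ for all large $n_1$. Applying Lemma \ref{lemfrob}(1) to $n_1,\ldots,n_r$ in turn, we see that it lies in $V$ for all $n_j\in\Z$.
\end{proof}

Assuming Theorem \ref{thmred}, we can now deduce the upper bounds.

\begin{cor} \label{corupper}
A $p$-normal set $S$ of order $m\ge1$ is an $\Fb(t)$-DML set over $\Gm^{m+2}$, and over a finite disjoint union of copies of $\Gm^{m+1}$. If $S$ is complete, it is a return set of a translation of $\Gm^{m+1}$ over $\Fb(t)$.
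\end{cor}

\begin{proof}
After clearing denominators, Lemma \ref{lemdec} gives $S=E_0\cup\bigcup_{i=1}^N(E_i\cap P_i)$, where the $E_i$ are eventually periodic and the $P_i$ are as in Theorem \ref{thmred} with $d=1$. Finite modifications have been absorbed into the $E_i$. In the notation of Theorem \ref{thmred} and Lemma \ref{lemcount}, $S$ is the return set of
$$
X=T\times\Gm,\quad \Phi(x,y)=(\beta x,y^a),\quad \alpha=(1,\omega),\quad V=(T\times F_0)\cup\bigcup_{i=1}^N(V_i\times F_i).
$$
The set $O=\{\omega^{a^n}:n\in\N_0\}$ is finite, and restricting to $T\times O$ proves the second assertion.

Let $S$ be complete. Since singletons are allowed in Theorem \ref{thmred} ($r=0$), we have $S=\{n\in\N_0:\beta^n\in V\}$ for a proper closed subvariety $V$ of some torus and a point $\beta$ with multiplicatively independent coordinates. The powers of $\beta$ along any infinite arithmetic progression are dense, so $S$ contains no such progression. By Lemma \ref{lemcomplete}, the completions making up $S$ can be taken of length at most $m$. Now apply Theorem \ref{thmred} again.
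\end{proof}

\section{Proof of Theorem \ref{thmred}} \label{Sec3}

As in \cite[Section 4]{CGSZ21}, we start from the elements $t-b$, with $b$ running through a finite field $\F_Q$. This field has to be large, so we cannot afford a coordinate for each $b$. The key idea is to keep only $m+1$ general monomials in the $t-b$. At any one place, a relation among $m+1$ points involves at most $m+1$ values of $b$, and the monomials suffice to tell these apart.

We use twice the following observation, which comes from the proof of Lee and Nam.

\begin{lem} \label{lemgap}
Given $e\in\N$ and at most $m+1$ integers $a_j$, there is $\sigma\in\N_0$ such that each $a_j+\sigma$ is congruent modulo $e$ to an integer $s_j\in[0,\frac{em}{m+1}]$.
\end{lem}

\begin{proof}
The $a_j$ cut $\mathbb{R}/e\Z$ into arcs, one of which has length at least $\frac{e}{m+1}$. Move its endpoint to $0$.
\end{proof}

Fix $Q=p^e$ with
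\begin{equation} \label{eqQ}
(m+1)Q^{m/(m+1)}<Q-m.
\end{equation}
Let $L$ be an algebraic closure of $\Fb(t)$. Elements of $\Fb$ are called constants. Two nonconstant $\theta,\theta'\in L$ are called \textit{equivalent} if $\theta'=\theta^{Q^k}$ for some $k\in\Z$.

\begin{lem} \label{lemrig}
Let $\theta_1,\ldots,\theta_k\in L$ be nonconstant and pairwise inequivalent, with $k\le m+1$. Let $e_j\in\Z$ and $h_b=\prod_j(\theta_j-b)^{e_j}$. If $h_b/h_{b'}$ is constant for all $b,b'$ in a set of at least $Q-m$ elements of $\F_Q$, then all $e_j$ are zero.
\end{lem}

\begin{proof}
Suppose not. The field $L_0=\Fb(\theta_1,\ldots,\theta_k)$ is a function field in one variable over a perfect field, so it has a derivation $\partial$ with kernel $L_0^p$. Write $\theta_j=z_j^{p^{a_j}}$ with $z_j\in L_0\setminus L_0^p$. Write $e_jp^{a_j}=p^sf_j$, where the integers $f_j$ are not all divisible by $p$. Apply Lemma \ref{lemgap} to the integers $-a_j$ to get $\sigma$ and $s_j$. For $x\in\F_Q$ and $b=x^{p^\sigma}$, we have
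$$
h_b=\Big(\prod_j(z_j-x^{p^{s_j}})^{f_j}\Big)^{p^s}.
$$
For the given values of $b$, the products in parentheses agree up to constant factors. They therefore have the same logarithmic derivative $\mu\in L_0$, and the rational function
$$
\sum_j\frac{f_j\,\partial z_j}{z_j-x^{p^{s_j}}}-\mu\ \in L_0(x)
$$
has at least $Q-m$ zeros. Its numerator has degree at most $(m+1)Q^{m/(m+1)}$, so it is identically zero by \eqref{eqQ}.

The denominators are irreducible in $L_0[x]$ because $z_j\notin L_0^p$. They are distinct, because $z_i=z_j$ and $s_i=s_j$ would give $a_i\equiv a_j\pmod e$ and make $\theta_i$ equivalent to $\theta_j$. By uniqueness of partial fractions, $f_j\,\partial z_j=0$ for all $j$. This is a contradiction.
\end{proof}

Choose $v_b\in\Z^{m+1}$ for $b\in\PP^1(\F_Q)$ such that $\sum_b v_b=0$ and any $m+1$ of the $v_b$ are linearly independent over $\Q$. This is possible: as $Q+1>m+1$, none of the relevant determinants vanishes identically on the space $\sum_b v_b=0$. Put $U=\A^1\setminus\F_Q$ and
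$$
g:U\to T,\qquad g(x)=\prod_{b\in\F_Q}(x-b)^{v_b}.
$$
Then $g(x^Q)=g(x)^Q$, and $v_b$ is the vector of orders of $g$ at $b$, also for $b=\infty$. For $\cc\in(\Z^d)^r$, let $W_\cc\subseteq T^d$ be the closure of the image of
$$
U^r\to T^d,\qquad(x_1,\ldots,x_r)\mapsto\prod_j g(x_j)^{c_j}.
$$
It has dimension at most $r$. Taking $x_j=t^{Q^{n_j}}$ shows that
\begin{equation} \label{eqeasy}
g(t)^n\in W_\cc\quad\text{for all }n\in\Bt(Q;\cc)\cap\Z^d.
\end{equation}

\begin{prop} \label{propkey}
Let $r\le m$, $n\in\Z^d$ and $\eta\in T^d(\Fb)$. If $\eta\,g(t)^n\in W_\cc$, then there is a partition $\{1,\ldots,r\}=I\sqcup J$ such that $\eta\in W_{\cc_I}$ and $n\in\Bt(Q;\cc_J)$.
\end{prop}

\begin{proof}
The closure in $(\PP^1)^r\times T^d$ of the graph of the above map surjects onto $W_\cc$. Approaching a point over $\eta g(t)^n$ along a curve meeting the graph, we obtain $x_j\in U(L((s)))$ such that $\prod g(x_j)^{c_j}$ specializes to $\eta g(t)^n$ at $s=0$. Let $\xi_j\in\PP^1(L)$ be the specialization of $x_j$. Let $I$ be the set of $j$ with $\xi_j\in\PP^1(\Fb)$, and let $J$ be its complement. Put $\xi_0=t$, $c_0=-n$ and $J_0=J\cup\{0\}$. Then $\prod_{j\in I}g(x_j)^{c_j}$ specializes to a point $y\in W_{\cc_I}(L)$, and
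\begin{equation} \label{eqrel}
\prod_{j\in J_0}g(\xi_j)^{c_j}=\eta y^{-1}.
\end{equation}

Fix $1\le i\le d$. Let $e_j$ be the $i$-th coordinate of $c_j$, and let $z=\eta_iy_i^{-1}$ be the $i$-th component of \eqref{eqrel}. It is a point of $T$ over the function field $L_0=\Fb(\xi_j:j\in J_0)$. Put $\Sigma=\{\xi_j:j\in I\}\cap\PP^1(\F_Q)$. If a character $\chi\in\Z^{m+1}$ of $T$ is orthogonal to $v_b$ for all $b\in\Sigma$, then $\chi\circ g$ has no zero or pole at the constant points $\xi_j$, $j\in I$. Hence $\chi(y_i)$ and $\chi(z)$ are constant. It follows that for each place $w$ of $L_0$, the vector of valuations $w(z)$ lies in the $\Q$-span of $\{v_b:b\in\Sigma\}$.

For nonconstant $\xi\in L_0$, put $\lambda_b(\xi)=\max(0,w(\xi-b))$ for $b\in\F_Q$, and $\lambda_\infty(\xi)=\max(0,-w(\xi))$. At most one of these numbers is nonzero, and $w(\xi-b)=\lambda_b(\xi)-\lambda_\infty(\xi)$. Thus
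$$
w(z)=\sum_{b\in\PP^1(\F_Q)}\mu_bv_b,\qquad\mu_b=\sum_{j\in J_0}e_j\lambda_b(\xi_j),
$$
and at most $|J_0|$ of the $\mu_b$ are nonzero. Since $|J_0|+|\Sigma|\le m+1$, the choice of the $v_b$ forces $\mu_b=0$ for $b\notin\Sigma$. Consequently $h_b=\prod_{j\in J_0}(\xi_j-b)^{e_j}$ satisfies $w(h_b/h_{b'})=\mu_b-\mu_{b'}=0$ for $b,b'\in\F_Q\setminus\Sigma$. As $w$ is arbitrary, these ratios are constant.

Divide $J_0$ into classes according to the equivalence of the $\xi_j$. For each class $C$, write $\xi_j=\theta_C^{Q^{k_j}}$ with $k_j\in\N_0$ for $j\in C$; this choice is made independently of $i$. We have $\xi_j-b=(\theta_C-b)^{Q^{k_j}}$. Lemma \ref{lemrig}, applied for each $i$, gives $\sum_{j\in C}c_jQ^{k_j}=0$ for every $C$. Hence the left side of \eqref{eqrel} is $1$, and $\eta=y\in W_{\cc_I}$. Summing over $C$ gives $n=\sum_{j\in J}c_jQ^{k_j-k_0}$.
\end{proof}

It remains to deal with the unwanted subsums $\Bt(Q;\cc_J)$. We do this by multiplying $g(t)$ by a torsion point.

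\begin{lem} \label{lemtors}
Let $W\subsetneq T$ be closed and defined over $\Fb$. There is $\zeta\in T(\Fb)$ such that $\zeta^a\in W$ implies $Q-1\mid a$, for all $a\in\Z$.
\end{lem}

\begin{proof}
Take a nonzero Laurent polynomial $f$ vanishing on $W$, and $v\in\Z^{m+1}$ such that $f(x^v)$ is not identically zero. Let $\lambda$ be a root of unity of order $(Q-1)^s$. If $Q-1\nmid a$, then $\lambda^a$ has order at least $2^s$. For large $s$, none of these $\lambda^a$ is a root of $f(x^v)$. Take $\zeta=\lambda^v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmred}]
Let $\kappa$ be a common denominator of all coefficients. The condition $n\in c_0+\Bt(q;\cc)$ means $\kappa n-\kappa c_0\in\Bt(q;\kappa\cc)$. Taking preimages under the finite self-map $y\mapsto y^\kappa\beta^{-\kappa c_0}$ of $T^d$, we may assume that $c_0=0$ and $c_j\in\Z^d$ for each $P_i$.

Choose a common power $Q$ of all the $q$ so large that \eqref{eqQ} holds and $Q^{m/(m+1)}\sum_j\|c_j\|<Q-1$ for each $P_i$. Splitting the exponents into residue classes writes each $P_i$ as a finite union of sets $\Bt(Q;\cc')$ with $c_j'=c_jp^{a_j}$, $a_j\in\N_0$. It is enough to treat these finitely many sets. For every subset $I$ of the indices, they satisfy
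\begin{equation} \label{eqcong}
\sum_{j\in I}c'_j\equiv0\pmod{Q-1}\quad\Longrightarrow\quad 0\in\Bt(Q;\cc'_I).
\end{equation}
Indeed, take $\sigma$ and $s_j$ from Lemma \ref{lemgap}. The vector $\sum_{j\in I}c_jp^{s_j}$ is divisible by $Q-1$ and has norm less than $Q-1$, so it is zero. Now divide by $p^\sigma$.

Let $W\subseteq T$ be the union of the closures of the $d$ projections of $W_{\cc'_I}$, over all $\cc'$ and $I$. Since $\dim W\le m$, Lemma \ref{lemtors} provides a point $\zeta$. Put
$$
\beta=\zeta g(t),\qquad V_{\cc'}=\bigcup_{a\in\Bt(Q;\cc')\cap\Z^d}\zeta^aW_{\cc'}.
$$
The union is finite because $\zeta$ is torsion. The coordinates of $\beta$ are multiplicatively independent because the $v_b$ span $\Q^{m+1}$. By \eqref{eqeasy}, $\beta^n\in V_{\cc'}$ for all $n\in\Bt(Q;\cc')\cap\Z^d$.

Conversely, let $\beta^n\in\zeta^aW_{\cc'}$ with $a$ as above. Proposition \ref{propkey} with $\eta=\zeta^{n-a}$ gives $I$ and $J$ with $\zeta^{n-a}\in W_{\cc'_I}$ and $n\in\Bt(Q;\cc'_J)$. The first relation implies $n\equiv a\pmod{Q-1}$. Computing in $\Z[1/p]^d$ modulo $Q-1$, we have $n\equiv\sum_{j\in J}c'_j$ and $a\equiv\sum_{j=1}^rc'_j$. So \eqref{eqcong} applies to $I$, and
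$$
n=n+0\in\Bt(Q;\cc'_J)+\Bt(Q;\cc'_I)=\Bt(Q;\cc').
$$
This proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{mainthm}} \label{Sec4}

From now on we write $x_n=\Phi^n(\alpha)$. For $A\subseteq\Z$ unbounded above, the closure of $\{x_n:n\in A,\ n\ge N\}$ is independent of $N$ for large $N$, and we denote it by $Z(A)$.

For subvarieties of tori, it is known that the dimension bounds the number of independent Frobenius orbits \cite[Section 2.2]{CGSZ21}. We need a bound for arbitrary $X$ and $\Phi$, and obtain it by a Noetherian argument in the spirit of \cite{BGT15}.

\begin{prop} \label{proplower}
Suppose that the return set $S$ of $(X,\Phi,\alpha,V)$ is $p$-normal of order $m\ge1$. Then there is $D\ge m+1$ such that $\dim Z(A)=D$ for every infinite arithmetic progression $A$. If $D=m+1$, then some irreducible curve in $X$ contains infinitely many of the $x_n$.
\end{prop}

\begin{proof}
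The $x_n$ are distinct, since $S$ is not eventually periodic. We have $Z(A+1)=\overline{\Phi(Z(A))}$. So the dimension and the number of irreducible components of $Z(A+s)$ are nonincreasing in $s$. Let $\delta(A)$ be the eventual value of the dimension.

The set $Y=Z(\N_0)$ satisfies $\overline{\Phi(Y)}=Y$, so taking closures of images permutes its components. The orbit eventually stays in one cycle of components, which must then be all of $Y$. Hence the components can be labelled $Y_i$, $i\in\Z/M\Z$, so that $x_n\in Y_{n\bmod M}$ for large $n$, and they all have the same dimension $D$. If $A$ is a progression of difference $b>0$, then $Y=\bigcup_{s=0}^{b-1}Z(A+s)$, and so $\dim Z(A)=D$.

\smallskip
\noindent\textit{Claim.} If $A+a\subseteq A'$ for infinitely many $a\in\Z$, and $\delta(A')<D$, then $\delta(A)<\delta(A')$.
\smallskip

Clearly $\delta(A)\le\delta(A')$. Suppose both equal $\delta$. Replacing $A$ by the set of $n\in A\cap\N_0$ for which $x_n$ lies in a suitable component of $Z(A)$, we may assume that $Z(A)$ is irreducible. Take a finite set of admissible $a$ which is larger than the set of components of $Z(A')$. For large $s$, each of the corresponding sets $Z(A+a+s)$ is irreducible of dimension $\delta$, and so is a component of $Z(A'+s)$. Two of them are therefore the same set $Z$, and $\Phi^b(Z)\subseteq Z$ for some $b>0$. As $Z$ contains some $x_n$, it contains $Z(n+b\N_0)$, which has dimension $D>\delta$. This contradiction proves the claim.

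Now represent $S$ using elementary sets of length at most $m$. The integer sequences $c_j(q^n-1)$ are eventually periodic modulo $M$. So, splitting the range of each exponent into singletons and progressions, we may assume that each elementary set lies in one class $i$ modulo $M$. If $Y_i\subseteq V$, then $S$ contains all large elements of this class, and the elementary set can be replaced by a progression. By minimality of $m$, one of the elementary sets has length $m$ and lies in a class $i$ with $Y_i\not\subseteq V$. Number its coefficients so that $c_1>0$, and put
$$
A_j=c_0+c_{j+1}+\cdots+c_m+B(q;c_1,\ldots,c_j)\subseteq\Z\qquad(1\le j\le m).
$$
We have $Z(A_m)\subseteq V\cap Y_i$, so $\delta(A_m)<D$. We have $\delta(A_1)\ge1$ because the $x_n$ are distinct. Finally, $A_j+c_{j+1}(q^n-1)\subseteq A_{j+1}$ for all $n\in\N_0$. The claim gives
$$
1\le\delta(A_1)<\delta(A_2)<\cdots<\delta(A_m)<D.
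$$
Thus $D\ge m+1$. In the case of equality $\delta(A_1)=1$, which provides the curve.
\end{proof}

To analyze equality on tori we use the following two known results.

\begin{thm} \label{thmMS}
(Moosa--Scanlon \cite[Theorem B]{MS04}; see \cite[Section 2.2]{CGSZ21}) Let $L$ be algebraically closed of characteristic $p$, let $V\subseteq\Gm^k$ be closed, and let $\Gamma\subseteq\Gm^k(L)$ be a finitely generated group. Then $V(L)\cap\Gamma$ is a finite union of sets $PH$, where $H$ is a subgroup of $\Gamma$ and
$$
P=\{\gamma_0\gamma_1^{q^{n_1}}\cdots\gamma_r^{q^{n_r}}:n_j\in\N_0\}\subseteq\Gamma,\qquad\gamma_j\in\Gm^k(L).
$$
\end{thm}

The inclusion $P\subseteq\Gamma$ implies that $\gamma_j^{q-1}\in\Gamma$ for all $j$.

\begin{lem} \label{lemunit}
Let $G\subset\C^\times$ be a finitely generated group and $a_1,\ldots,a_N\in\C^d$. Suppose that $y_i(\nu)\in G$ and $\sum_ia_iy_i(\nu)=0$ for infinitely many $\nu$. After restricting $\nu$ to an infinite subset, the indices can be partitioned into blocks such that $y_i/y_j$ is constant within each block and the sum over each block vanishes.
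\end{lem}

\begin{proof}
Restrict $\nu$ so that each ratio $y_i/y_j$ is constant or injective, and merge the terms with constant ratio. Suppose that a merged coefficient is nonzero in some coordinate. In this coordinate, some fixed nonempty set of nonzero terms is a minimal vanishing subsum for infinitely many $\nu$. By \cite[Theorem 1.1]{ESS02}, a linear equation has only finitely many solutions in $G$, up to scaling, with no vanishing proper subsum. This contradicts injectivity.
\end{proof}

Every endomorphism of $\Gm^k$ has the form $\Phi(x)=\beta\Psi(x)$, where $\Psi\in M_k(\Z)$ acts by monomials. The orbit lies in $\Gamma=\Gamma_0^k$, where $\Gamma_0$ is the group generated by the coordinates of $\alpha$ and $\beta$.

\begin{prop} \label{proptrans}
Let $X=\Gm^k$ with $k\ge2$, over an algebraically closed field of characteristic $p$. Suppose that $Z(A)=X$ for every infinite arithmetic progression $A$, and that an irreducible curve $C$ contains infinitely many $x_n$. Then $\Phi$ is a translation.
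\end{prop}

\begin{proof}
If $\gamma$ has a positive power in $\Gamma$, let $\bar\gamma$ be its image in $\Gamma\otimes\Q$, written additively. The map $\Phi$ induces an affine map of this space. By the Skolem--Mahler--Lech theorem, the $n$ for which $\bar x_n$ lies in a given affine subspace form an eventually periodic set. It follows that
\begin{itemize}
\item[$(*)$] for each nontrivial character $\chi$, the sequence $\chi(\bar x_n)\in\Gamma_0\otimes\Q$ takes each value only finitely often.
\end{itemize}
Indeed, otherwise $\chi(x_n)$ would take finitely many values along an infinite progression.

By $(*)$, $C$ is not a translate of a subtorus, so its stabilizer is finite. Take a set $PH\subseteq C$ from Theorem \ref{thmMS} containing infinitely many $x_n$. It is dense in $C$, so $H$ stabilizes $C$ and is finite. Hence we may assume that $\gamma_1$ is not torsion. Varying $n_1$ alone already gives a dense subset of $C$. So for $j\ge2$ the point $\gamma_j^{q-1}$ stabilizes $C$, and $\gamma_j$ is torsion. Therefore
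$$
R=\{n:\bar x_n=\bar\gamma_0+q^l\bar\gamma_1\text{ for some }l\in\N_0\}
$$
is infinite. For $n\in R$ we have $x_n\in\Gamma_{\mathrm{tors}}C\ne X$, so $R$ contains no infinite progression.

By Skolem--Mahler--Lech, there is a progression $a+N\N_0$ meeting $R$ in an infinite set such that $\bar x_{a+Ni}=\bar\gamma_0+u_i\bar\gamma_1$ with $u_i\in\Q$ for all $i\in\N_0$. By $(*)$, the $k$ coordinates of $\bar\gamma_1$ are linearly independent over $\Q$, and $u_i$ takes each value finitely often. In particular $u_1\ne u_0$. From
$$
(u_{i+1}-u_i)\Psi^N\bar\gamma_1=(u_{i+2}-u_{i+1})\bar\gamma_1
$$
we deduce that $\Psi^N$ is a scalar matrix $\lambda\in\Z$, that $u_{i+2}-u_{i+1}=\lambda(u_{i+1}-u_i)$, and that $\lambda\ne0,-1$.

Suppose $|\lambda|\ge2$. Then $u_i=u\lambda^i+u'$ with $u\ne0$, and this is a power of $q$ for infinitely many $i$. Lemma \ref{lemunit} forces $u'=0$. Comparing two solutions shows that a positive power of $\lambda$ is a power of $q$. Then $R$ contains an infinite progression, which is impossible.

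Thus $\Psi^N=1$, and $\Phi^N$ is translation by $\beta'=\beta\Psi(\beta)\cdots\Psi^{N-1}(\beta)$. By $(*)$, the coordinates of $\beta'$ are multiplicatively independent. Since $\Psi(\beta')=\beta'$, we get $\Psi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
All upper bounds are given by Corollary \ref{corupper}. If $S$ is a $K$-DML set over $X$, then $\dim X\ge m+1$ by Proposition \ref{proplower}. This proves (2).

Suppose that $X$ is irreducible of dimension $m+1$. Then $Z(A)=X$ for every infinite progression $A$. Since $S\ne\N_0$, we have $V\ne X$, so $S$ contains no infinite progression. This proves (3).

If moreover $X=\Gm^{m+1}$, then $\Phi$ is a translation by Propositions \ref{proplower} and \ref{proptrans}, applied over $\overline K$. Hence $S$ is complete by Lemma \ref{lemcomplete}. This proves (1).
\end{proof}

\begin{rmk}
If $S$ is not complete and contains no infinite progression, the least dimension of an irreducible $X$ is $m+1$ or $m+2$. We do not determine which in general. The smaller value can occur on varieties other than tori. Let $F(x)=x^p$, and take $\epsilon\in\Fb$ with $(F+1)^2\epsilon=0\ne(F+1)\epsilon$. Under $(F,F+1):\A^2\to\A^2$, the return set of $(t,t+\epsilon)$ to the line $y=x+t$ is $\{p,p^2,\ldots\}$.
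\end{rmk}

\section{Proofs of Theorems \ref{thmfield} and \ref{thmsets}} \label{Sec5}

We first refine the reduction in \cite[Section 3]{CGSZ21} so that it keeps track of the field of constants.

\begin{prop} \label{propform}
Let $K$ have characteristic $p$, let $S$ be a $K$-DML set over split torus, and let $\ell$ be a prime. There is $q_0$, with $[\F_{q_0}:\F_{q_0}\cap K]$ prime to $\ell$, such that $S$ is a finite union of sets
$$
\{n\in E:u(n)\in B(q_0;\cc)\},
$$
where $E$ is eventually periodic, $u$ is a linear recurrence in some $\Z^d$, and $c_j\in\Z^d$. Moreover, the union is unchanged when each $B$ is replaced by $\Bt$.
\end{prop}

\begin{proof}
Keep the notation $\beta$, $\Psi$, $\Gamma$ of Section \ref{Sec4}. Choose a smooth finitely generated $\F_p$-subalgebra $R\subseteq K$ over which $V$ is defined and in which the coordinates of $\alpha$ and $\beta$ are units. Its spectrum is geometrically irreducible over the finite field $R\cap\Fb$. By the Lang--Weil estimate, it has points over all extensions of large degree. So it has a closed point whose residue field $\F_{q_0}$ has degree prime to $\ell$ over $R\cap\Fb$.

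Completion at this point embeds $R$ in $\F_{q_0}[[s_1,\ldots,s_h]]$. Let $L_1$ be the perfect closure of the fraction field of this ring, so that $L_1\cap\Fb=\F_{q_0}$. Let $\Omega\subseteq L_1^\times$ be the group of $p$-power roots of series with constant term $1$. It is uniquely divisible by Hensel's lemma, and $R^\times\subseteq\F_{q_0}^\times\times\Omega$.

Apply Theorem \ref{thmMS} over $\overline{L_1}$, and consider one of the sets $PH$. Let $\pi:\Gm^k\to\Gm^{k'}$ be the quotient by the identity component of the closure of $H$. Then $\pi(H)$ is finite, and the closed set $W=\{y:\pi^{-1}(y)\subseteq V\}$ contains $\pi(PH)$. Each $\pi(\gamma_j)$ is the product of a torsion point and a point of $\Omega^{k'}$. Splitting the exponents into residue classes, we write $\pi(PH)$ as a finite union of sets
$$
\{\zeta\delta_0\delta_1^{Q^{n_1}}\cdots\delta_r^{Q^{n_r}}:n_j\in\N_0\},
$$
with $\zeta$ torsion, $\delta_j\in\Omega^{k'}$ and $Q$ a power of $q_0$. Applying Lemma \ref{lemfrob}(2) to one exponent at a time gives
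\begin{equation} \label{eqW}
\zeta\delta_0\delta_1^{q_0^{n_1}}\cdots\delta_r^{q_0^{n_r}}\in W\quad\text{for all }n_j\in\Z.
\end{equation}

Write $\pi(x_n)=\zeta(n)\delta(n)$ with $\zeta(n)\in(\F_{q_0}^\times)^{k'}$ and $\delta(n)\in\Omega^{k'}$. The sequence $\zeta(n)$ is the image of an orbit in a finite set, so $E=\{n:\zeta(n)=\zeta\}$ is eventually periodic. The $\delta(n)$ and $\delta_j$ lie in a finitely generated torsion-free group, which we embed in some $\Z^d$. Put $u(n)=\delta(n)\delta_0^{-1}$ and $c_j=\delta_j$. Then $u$ satisfies the recurrence with characteristic polynomial $(x-1)\det(x-\Psi)$.

Each $n\in S$ satisfies $n\in E$ and $u(n)\in B(q_0;\cc)$ for one of the resulting triples $(E,u,\cc)$. Conversely, if $n\in E$ and $u(n)\in\Bt(q_0;\cc)$, then $\pi(x_n)\in W$ by \eqref{eqW}, so $n\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfield}]
Theorem \ref{mainthm} and Lemma \ref{lemcount} give (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. If $K=\Fb$, all orbits are finite and (3) fails. So assume that $K\not\supseteq\Fb$. Then there are a prime $\ell$ and a power $e>1$ of $\ell$ such that $\F_q\not\subseteq K$ for $q=p^e$. Put $h=p^{e/\ell}$. We show that the $p$-set
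$$
S=\{q^{n_1}+q^{n_2}+2hq^{n_3}:n_j\in\N_0\}
$$
is not a $K$-DML set over split torus.

Suppose it is, and apply Proposition \ref{propform}, with $q_0=p^f$. Then $e\nmid f$, so $\gcd(e,f)$ divides $e/\ell$. Hence $hq^i$ is a power of $q_0$ for infinitely many $i\in\N$. Choose a common eventual period $M$ of the sets $E$ such that, for all nonzero characteristic roots $\lambda,\lambda'$ of the recurrences $u$,
\begin{itemize}
\item $\lambda^M=\lambda'^M$ if $\lambda/\lambda'$ is a root of unity;
\item $\lambda^M\in q_0^{\Z}$ if some positive power of $\lambda$ lies in $p^{\Z}$.
\end{itemize}
Choose $a\in\N$ such that the prime-to-$p$ part of $M$ divides $q^a-1$. For $\nu\in\N$, take $i_\nu\ge\nu^2$ with $hq^{i_\nu}\in q_0^{\Z}$, and put
$$
y=q^\nu,\qquad z=hq^{i_\nu}y,\qquad n=(q^a+1)y+2z,\qquad n'=(q^a+1)z+2y.
$$
Then $n\in S$, and $n'-n=(q^a-1)(z-y)$ is divisible by $M$ for large $\nu$.

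For large $\nu$ we have $n'\notin S$. Indeed, $n'$ has three nonzero digits in base $p$, two of which are in positions congruent to $e/\ell$ modulo $e$. If an element of $S$ has three nonzero digits, then no carry occurs in adding its three summands, and two of the digits are in positions divisible by $e$.

Restrict $\nu$ to an infinite set of large integers on which $n$ stays in one class modulo $M$, and on which $n\in E$ and $u(n)\in B(q_0;\cc)$ for one triple $(E,u,\cc)$. For large $x$ in this class, $u(x)=\sum_\lambda P_\lambda(x)\lambda^x$, where the $P_\lambda$ are vectors of polynomials and no ratio of distinct $\lambda$ is a root of unity. Expanding, we get nonzero vectors $a_{i,j,\lambda}$, independent of $\nu$, and exponents $n_k=n_k(\nu)$ such that
\begin{equation} \label{eqswap}
\sum_{i,j,\lambda}a_{i,j,\lambda}\,y^iz^j\lambda^n=u(n)=\sum_kc_kq_0^{n_k},\qquad
\sum_{i,j,\lambda}a_{i,j,\lambda}\,z^iy^j\lambda^{n'}=u(n').
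\end{equation}

Two different monomials $y^iz^j\lambda^n$ cannot have constant ratio for infinitely many $\nu$. For equal $\lambda$, this is because $y$ and $\log z/\log y$ tend to infinity. For $\lambda\ne\lambda'$, the logarithmic height of $(\lambda/\lambda')^n$ is a positive multiple of $n$, while those of $y$ and $z$ are $O(\log n)$.

Apply Lemma \ref{lemunit} to the first equation in \eqref{eqswap}. Each block contains at most one term from the left side. So each term on the left is the sum of its own nonempty group of terms on the right, and the remaining terms on the right add up to zero. In particular, for every $\lambda$ that occurs, $\lambda^n$ is a constant times a power of $p$. Hence $\lambda^M\in q_0^{\Z}$.

Passing from $u(n)$ to $u(n')$ multiplies the term indexed by $(i,j,\lambda)$ by
$$
(z/y)^{i-j}\lambda^{n'-n}\in q_0^{\Z}.
$$
Multiplying the corresponding group of terms $c_kq_0^{n_k}$ by the same factor shows that $u(n')\in\Bt(q_0;\cc)$. Since also $n'\in E$, Proposition \ref{propform} gives $n'\in S$. This is a contradiction.
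\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsets}]
Return sets have the stated form by Proposition \ref{propform}. To absorb the condition $n\in E$, append to $u$ the indicator function of $\N_0\setminus E$, and append a zero coordinate to each $c_j$.

For the converse, note that $K$-DML sets over split torus are closed under finite unions and intersections, by taking products of systems \cite[Lemma 2.1]{LN24}. A linear recurrence is eventually periodic modulo any positive integer. By Lemmas \ref{lemdec} and \ref{lemcount}, it therefore suffices to realize $\{n:u(n)\in a+\Bt(q;\cc)\}$. By Theorem \ref{thmred}, this set is $\{n:\beta^{u(n)}\in V\}$ for a closed subvariety $V\subseteq T^d$. Suppose $u(n+l)=\sum_{i<l}b_iu(n+i)$. As in \cite[Section 4]{CGSZ21}, the points $(\beta^{u(n)},\ldots,\beta^{u(n+l-1)})$ form an orbit of the endomorphism
$$
(y_0,\ldots,y_{l-1})\mapsto\Big(y_1,\ldots,y_{l-1},\prod_{i<l}y_i^{b_i}\Big)
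$$
of $(T^d)^l$. Its return set to $V\times(T^d)^{l-1}$ is the required set.
\end{proof}

\end{document}
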